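\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\noFB}{\mathrm{noFB}}
\newcommand{\wFB}{\mathrm{wFB}}
\allowdisplaybreaks

\begin{document}

\title{Age-Optimal Updating Over Erasure Channels With Harvested Energy:\\ Any Number of Sources and Any Battery Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor that stores Poisson energy arrivals in a battery of size $B$ reports on $M$ sources over a channel with erasure probability $q$. The long-term average \emph{age-of-information} (AoI) is minimized over all causal policies, for all $M$, $B$ and $q$, both without feedback and with perfect feedback. Round robin scheduling is shown to be optimal in the first setting, and maximum-age-first scheduling in the second. In both, it is optimal to transmit when the battery level and the vector of expected ages enter a monotone set. This settles the scheduling and battery-size questions posed by Arafa, Yang, Ulukus and Poor.

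For one source, a unit battery and no feedback, the optimal threshold and the minimum AoI are found explicitly. The policy previously stated to be optimal in this case turns out to be strictly suboptimal for every $q\in(0,1)$. For a unit battery and several sources, the minimum AoI is located to within $M^M/(M!\,(M+2)!)$. For large batteries, the relative excess over the infinite-battery AoI is shown to be asymptotic to $\pi^2/B^2$ without feedback and to $\pi^2/((1-q)^2B^2)$ with feedback, for every $M$.
\end{abstract}

\section{Introduction}

A monitor can act only on the last update it has received, and the \emph{age-of-information} (AoI) \cite{kyg} measures how old that update is. A sensor that lives on harvested energy must ration its updates. If it transmits too early, it spends energy on information that is still fresh, and if it waits too long, its battery overflows. Erasures complicate this tradeoff, since without feedback the sensor does not know the age that it is trying to control.

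Arafa, Yang, Ulukus and Poor \cite{ayup} studied this problem with Poisson energy arrivals, a unit battery and $M$ sources. For $M=1$ they derived threshold policies. For $M\geq2$ they evaluated a one-parameter family of such policies under \emph{round robin} (RR) scheduling without feedback and \emph{maximum-age-first} (MAF) scheduling with feedback. They left open whether these schedulers are optimal, and what happens with larger batteries.

In this paper, we identify an optimal policy for any number of sources and any battery size $B$, with no regularity assumption on the competing policies. RR and MAF are optimal (Theorem~\ref{thm:sched}), and the transmission times follow a \emph{monotone threshold} rule in the battery level and the expected ages (Theorem~\ref{thm:main}). The main observation is that the feasible sequences of transmission times form a lattice on which the AoI is submodular.

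We then compute the minimum AoI at the two ends of the range of $B$. For $B=M=1$ without feedback we obtain it explicitly (Theorem~\ref{thm:single}). The answer corrects the optimality claim in \cite[Theorems 1 and 2]{ayup}, which first appeared in \cite{ayup18}. For $B=1$ and any $M$ we give bounds whose gap decays faster than exponentially in $M$, and we show that no policy in the multi-source family of \cite{ayup} is optimal (Theorem~\ref{thm:multi}). For $B\to\infty$ we find the exact leading term of the loss caused by the finite battery (Theorem~\ref{thm:large}).

\subsection{Related Works}

For one source and no erasures, the unit battery was solved in \cite{bu17,wyw}. Threshold policies were shown to be optimal for all finite batteries in \cite{ayup-finite,bsum}, and \cite{bsum} proves that the thresholds are monotone in the battery level. Theorem~\ref{thm:main} extends these results to erasures and multiple sources. Like \cite{bsum}, it uses a vanishing discount argument.

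Thresholding the \emph{expected} age of a single source in the absence of feedback is an idea of Bacinoglu, Ceran and Uysal-Biyikoglu \cite{bcu15}. Reference \cite{bu17} adopts this class of policies in the present model, evaluates it for $q=0$ and $B=1$, and gives lower bounds for $q>0$. We prove that the class contains an optimal policy, and we evaluate it for $B=1$ and every $q$. In discrete time with feedback, threshold structures for one source are studied in \cite{cgg}. The multi-source model of \cite{jcv} includes channel probing. There, serving the oldest source is proved optimal, while the threshold form of the decision to probe is conjectured.

MAF is known to be optimal in symmetric systems without a battery \cite{kadota,bsks}, and \cite{bsks} separates scheduling from sampling as we do. Our treatment of RR uses the classical fact that balanced sequences minimize convex costs \cite{hajek}. Our monotonicity argument follows the lattice method of Topkis \cite{topkis}.

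For one source and an infinite battery, Feng and Yang \cite{fy} found the minimum AoI in both feedback settings. For one source and no erasures, Wu, Yang and Wu \cite{wyw} approach the infinite-battery value to within $O((\log B)^2/B^2)$. Theorem~\ref{thm:large} removes the logarithms, supplies a converse with the same constant, and covers all $q$ and $M$. An inverse-square rate in the buffer size appears earlier in Tse's work on buffer control for lossy compression \cite{tse}.

\section{System Model}

The model is that of \cite{ayup}, with a battery of any integer size $B\geq1$. Let $A(t)$ be a unit-rate Poisson process that counts the energy arrivals. An update attempt carries a fresh sample of one source, takes no time, and costs one energy unit. The $i$th attempt succeeds if $\xi_i=1$, where the $\xi_i$ are i.i.d.\ and independent of $A$, with $\Prb(\xi_i=1)=p\triangleq1-q$ and $q\in[0,1)$.

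A policy chooses attempt times $0\leq l_1\leq l_2\leq\dots\leq\infty$ and a source for each attempt. We consider two settings, indexed by $\omega$:
\begin{enumerate}
\item \emph{No updating feedback} ($\omega=\noFB$). Each $l_i$ is a stopping time of the filtration generated by $A$ and an independent random seed.
\item \emph{Perfect updating feedback} ($\omega=\wFB$). The filtration for $l_i$ also contains $\xi_1,\dots,\xi_{i-1}$.
\end{enumerate}
The source of the $i$th attempt is chosen from the same information at time $l_i$.

If the battery initially holds $b$ units, its level after attempt $k$ is
\[
\mathcal{E}_k=\min\{\mathcal{E}_{k-1}+A(l_k)-A(l_{k-1}),B\}-1,
\]
where $\mathcal{E}_0=b$ and $l_0=0$. This level must be nonnegative. Unrolling the recursion shows that $\{l_i\}$ is \emph{feasible from $b$} if and only if, whenever $l_k<\infty$,
\begin{align}\label{eq:feas}
k\leq b+A(l_k),\qquad k-i+1\leq B+A(l_k)-A(l_i),\quad 1\leq i\leq k.
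\end{align}

Let $a_j(t)$ be the time since the last successful update of source $j$. The system starts with $b=0$ and $a_j(0)=0$. The problem is to find
\begin{align}\label{eq:opt}
\rho^\omega_{q,M,B}\triangleq\inf\ \limsup_{T\to\infty}\frac1{MT}\sum_{j=1}^M\E\int_0^Ta_j(t)\,dt,
\end{align}
where the infimum is over all feasible policies. For $q=0$ the two settings coincide and we drop the superscript.

\section{The Optimal Policy}

\subsection{Optimality of RR and MAF Scheduling}

The following notation lets us treat both settings at once. Without feedback, let $C(t)$ be the number of attempts in $[0,t]$, and set $\beta=q$ and $\eta=1$. With feedback, let $C(t)$ be the number of successful attempts in $[0,t]$, and set $\beta=0$ and $\eta=p$. Thus each attempt increments $C$ with probability $\eta$.

The \emph{cyclic} scheduler serves the sources in the order $1,\dots,M,1,\dots$ and moves to the next source whenever $C$ increments. Without feedback this is RR. With feedback it is MAF, with ties broken cyclically. With the convention $0^0=1$, define
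\begin{align}\label{eq:f}
f_j(n)\triangleq\beta^{\lceil(n-j+1)/M\rceil},\qquad f(n)\triangleq\frac1M\sum_{j=1}^Mf_j(n),\qquad n=0,1,\dots
\end{align}
The function $f$ interpolates linearly between the values $f(kM)=\beta^k$, so it is convex and nonincreasing.

\begin{theorem}\label{thm:sched}
In both settings, for every policy and every $t$,
\begin{align}\label{eq:sched}
\frac1M\sum_{j=1}^M\E[a_j(t)]\geq\E\int_0^tf\big(C(t)-C(s)\big)\,ds.
\end{align}
The cyclic scheduler with the same attempt times attains equality. Hence RR is optimal without feedback, and MAF is optimal with feedback.
\end{theorem}

The proof is in Appendix~\ref{app:sched}. From now on the scheduler is cyclic, and only the attempt times remain to be chosen.

\subsection{Optimal Attempt Times: Threshold Structure}

Let $z(t)\in\mathbb{R}_+^M$ list the expected ages given the sensor's information, in the order in which the sources will next be served. With feedback these are the true ages. All coordinates grow at unit rate, and an increment of $C$ maps $z$ to
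\[
\Phi z\triangleq(z_2,\dots,z_M,\beta z_1).
\]
Write $\bar z$ for the mean of the coordinates. Starting from an arbitrary vector $z$,
\begin{align}\label{eq:zbar}
\bar z(t)=\frac1M\sum_{j=1}^Mz_jf_j\big(C(t)\big)+\int_0^tf\big(C(t)-C(s)\big)\,ds.
\end{align}
By Theorem~\ref{thm:sched}, problem \eqref{eq:opt} asks for the least long-term average of $\E[\bar z(t)]$ starting from $z=0$.

The state is the pair $(b,z)$, where $b$ is the battery level. Let $b^+=\min\{b+1,B\}$ and $\one=(1,\dots,1)$. Waiting and attempting act on a function $h$ of the state through
\begin{align}
\cD h(b,z)&\triangleq\lim_{t\downarrow0}\frac{h(b,z+t\one)-h(b,z)}t+h(b^+,z)-h(b,z),\\
\cT h(b,z)&\triangleq\eta\,h(b-1,\Phi z)+(1-\eta)\,h(b-1,z),\qquad b\geq1,
\end{align}
and we set $\cT h(0,z)=+\infty$.

\begin{theorem}\label{thm:main}
For all $q$, $M$, $B$ and $\omega$, there exist a constant $\rho$ and a function $h$ with the following properties.
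\begin{enumerate}
\item[(i)] The function $h$ is concave, nondecreasing and locally Lipschitz in $z$. It satisfies $0\leq h\leq K(1+\bar z)$ for some constant $K$, and at every state
\begin{align}\label{eq:hjb}
\min\{\cD h+\bar z-\rho,\ \cT h-h\}=0.
\end{align}
\item[(ii)] The closed set $\cS\triangleq\{\cT h=h\}$ is monotone: if $(b,z)\in\cS$, $b'\geq b$ and $z'\geq z$ coordinatewise, then $(b',z')\in\cS$. It contains $(B,z)$ whenever $\bar z>\rho$.
\item[(iii)] The policy that schedules cyclically and attempts exactly when the state is in $\cS$ has average AoI $\rho$. No policy does better, even if $\limsup$ is replaced by $\liminf$ in \eqref{eq:opt}.
\end{enumerate}
Moreover, every pair $(\rho,h)$ that satisfies (i) also satisfies (iii). In particular, (i) determines $\rho=\rho^\omega_{q,M,B}$ uniquely.
\end{theorem}

The proof is in Appendix~\ref{app:main}. For $M=1$, the optimal policy has thresholds $\infty\geq\theta_1\geq\dots\geq\theta_B$, and it attempts at battery level $b$ once the expected age reaches $\theta_b$.

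For $B=1$ with feedback, an erasure leaves $z$ unchanged. By (ii), the sensor therefore retransmits at the next energy arrival. When $M=1$ this is a threshold-greedy policy, so the policy of \cite[Theorem 4]{ayup} is optimal among all policies.

\section{The Unit Battery Case}

In this section $B=1$. Let $\tau_i$ be the time from $l_{i-1}$ to the next energy arrival, and let $x_i=l_i-l_{i-1}\geq\tau_i$. The $\tau_i$ are i.i.d.\ $\exp(1)$.

We call the policies of \cite{ayup} \emph{$\gamma$-policies}. They schedule cyclically and use $x_i=\max\{\gamma,\tau_i\}$, except that with feedback they use $x_i=\tau_i$ after an erasure. The case $\gamma=0$ is the \emph{greedy} policy. Under it $C$ is a Poisson process of rate $\eta$, so by \eqref{eq:zbar} its average AoI is
\begin{align}\label{eq:greedy}
\rho_g=\frac1\eta\sum_{n\geq0}f(n)=\begin{cases}\frac{M+1}2+\frac{Mq}{p},&\omega=\noFB,\\[2pt] \frac{M+1}{2p},&\omega=\wFB.\end{cases}
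\end{align}

\subsection{A Single Source Without Feedback}

Here $z$ is a scalar that grows at unit rate and is multiplied by $q$ at each attempt. Let $d_k\triangleq(-1)^kq^{k(k+1)/2}/\prod_{i=1}^k(1-q^i)$, and define
\begin{align}\label{eq:R}
R(\theta)\triangleq\frac{\sum_{k\geq0}d_k\left[\theta^2e^{-\theta q^{1-k}}+2q^k(\theta+q^k)e^{-\theta q^{-k}}\right]}{\sum_{k\geq0}d_k\left[\theta e^{-\theta q^{1-k}}+q^ke^{-\theta q^{-k}}\right]}.
\end{align}

\begin{theorem}\label{thm:single}
Let $M=B=1$, $\omega=\noFB$ and $q\in(0,1)$. The policy that attempts whenever it has energy and $z\geq\theta$ has average AoI $\frac{1+q}2R(\theta)$. The equation
\begin{align}\label{eq:theta}
R(\theta)=\frac{\theta(2-q\theta)}{1-q\theta}
\end{align}
has a unique root $\theta^*$ in $(0,1/q)$. The threshold $\theta^*$ is optimal among all policies, and
\begin{align}
\rho^{\noFB}_{q,1,1}=\frac{1+q}2\cdot\frac{\theta^*(2-q\theta^*)}{1-q\theta^*}.
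\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:single}. As $q\to0$, equation \eqref{eq:theta} becomes $\theta^2=2e^{-\theta}$, the erasure-free condition of \cite{bu17,wyw}.

\subsection{Any Number of Sources}

\begin{theorem}\label{thm:multi}
Let $B=1$.
\begin{enumerate}
\item[(i)] For all $q$, $M$ and $\omega$,
\begin{align}\label{eq:multi}
\rho_g-\frac{M^M}{M!\,(M+2)!}\leq\rho^\omega_{q,M,1}<\rho_g.
\end{align}
\item[(ii)] Suppose that $M\geq2$, or that $\omega=\noFB$ and $q>0$. Then every $\gamma$-policy is strictly suboptimal.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:multi}. Part (i) shows that the greedy policy is never optimal, although its loss vanishes very quickly with $M$.

Theorems 1 and 2 of \cite{ayup} together assert that, for one source without feedback, some $\gamma$-policy is optimal among policies whose inter-update times have bounded second moments. For $q\geq1/2$ they assert that it is the greedy one. The policy of Theorem~\ref{thm:single} lies in that class, because $x_i\leq\theta^*+\tau_i$. Part (ii) therefore disproves the assertion for every $q\in(0,1)$. The step that fails is the reduction to rules in which $x_i$ depends on $\tau_i$ alone. The sensor does not know the outcomes of its earlier attempts, but it knows their times, and these carry information about the current age. The optimization in \cite{ayup} remains valid within the restricted class.

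\section{The Large Battery Case}

\begin{theorem}\label{thm:large}
For every fixed $M\geq1$ and $q\in[0,1)$, as $B\to\infty$,
\begin{align}
\rho^{\wFB}_{q,M,B}&=\frac M{2p}\left(1+\frac{\pi^2+o(1)}{p^2B^2}\right),\label{eq:largeFB}\\
\rho^{\noFB}_{q,M,B}&=\frac{M(1+q)}{2p}\left(1+\frac{\pi^2+o(1)}{B^2}\right).\label{eq:largeNo}
\end{align}
\end{theorem}

For $M=1$, the factors in front are the infinite-battery values of \cite{fy}. Feedback lowers this limit but slows the convergence to it, because retransmissions make the energy consumption random. The theorem follows from three lemmas. The first, proved in Appendix~\ref{app:comp}, compares systems with different parameters.

\begin{lemma}\label{lem:comp}
Let $w_k\triangleq kp^2q^{k-1}$ for $k\geq1$. For every $B$,
\begin{align}\label{eq:comp}
\rho^{\wFB}_{q,M,B}\leq M\rho^{\wFB}_{q,1,B},\qquad \sum_{k\geq1}w_k\,\rho_{0,kM,B}\leq\rho^{\noFB}_{q,M,B}\leq\frac{M(1+q)}p\,\rho_{0,1,B}.
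\end{align}
\end{lemma}

\subsection{Perfect Updating Feedback}

\begin{lemma}\label{lem:conv}
For every $B$, $\rho^{\wFB}_{q,M,B}\geq M/(2p)$. For each fixed $\nu\in(0,\pi)$,
\[
\rho^{\wFB}_{q,M,B}\geq\frac M{2p}+\frac{M\nu^2}{2p^3B^2}-O(B^{-3}).
\]
\end{lemma}

\begin{lemma}\label{lem:ach}
Let $M=1$, and let $\nu=\pi/(B+2c)$, where $c$ is a sufficiently large constant that depends only on $q$. After a success that leaves $y$ units in the battery, let the sensor stay idle for
\begin{align}\label{eq:tan}
x(y)=\frac1p-\frac{\nu}{p^2}\tan\big(\nu(y-B/2)\big)
\end{align}
time units, and then attempt whenever it has energy until the next success. The average AoI of this policy is at most
\[
\frac1{2p}+\frac{\pi^2}{2p^3B^2}+O(B^{-5/2}).
\]
\end{lemma}

These lemmas are proved in Appendices~\ref{app:conv} and~\ref{app:ach}. Letting $\nu\uparrow\pi$ in Lemma~\ref{lem:conv} gives the lower bound in \eqref{eq:largeFB}. Lemma~\ref{lem:ach} and the first inequality in \eqref{eq:comp} give the upper bound.

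\subsection{No Updating Feedback}

The upper bound in \eqref{eq:largeNo} follows from the last inequality in \eqref{eq:comp} and Lemma~\ref{lem:ach} with $q=0$. For the lower bound, note that $\sum_kw_k=1$ and $\sum_kkw_k=(1+q)/p$. Hence \eqref{eq:comp} gives
\[
B^2\left(\rho^{\noFB}_{q,M,B}-\frac{M(1+q)}{2p}\right)\geq\sum_{k\geq1}w_kB^2\left(\rho_{0,kM,B}-\frac{kM}2\right).
\]
Each summand is nonnegative by Lemma~\ref{lem:conv}, and it tends to $w_kkM\pi^2/2$ by \eqref{eq:largeFB}. Fatou's lemma completes the proof of Theorem~\ref{thm:large}.

The proof shows that, without feedback, RR combined with the $q=0$ version of \eqref{eq:tan} attains \eqref{eq:largeNo}. Those attempt times depend on neither $q$ nor $M$.

\section{Numerical Results}

Table~\ref{tab:num} evaluates Theorem~\ref{thm:single} and compares it with the best $\gamma$-policy. At these values of $q$ the gain in AoI is below one percent, but the policies are quite different: the best $\gamma$ falls to zero as $q$ grows, while $\theta^*$ stays near $0.9$. For several sources, the width of the interval in \eqref{eq:multi} is about $0.083$ for $M=2$, $0.0052$ for $M=5$, and $6\times10^{-6}$ for $M=10$.

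\begin{table}[h]
\centering
\caption{One source, unit battery, no feedback.}\label{tab:num}
\begin{tabular}{c|cc|cc}
$q$&best $\gamma$ in \cite{ayup}&its AoI&$\theta^*$&minimum AoI\\\hline
0.1&0.77&1.042&0.90&1.041\\
0.3&0.47&1.409&0.91&1.400\\
0.5&0&2.000&0.93&1.995
\end{tabular}
\end{table}

\section{Conclusions}

Cyclic scheduling with a monotone threshold rule has been shown to minimize the AoI for every battery size, number of sources and erasure probability, with or without feedback. The minimum has been found explicitly for one source with a unit battery, bounded tightly for many sources with a unit battery, and determined through order $B^{-2}$ for large batteries.

When $M\geq2$ or $B\geq2$, the optimal set $\cS$ is described by \eqref{eq:hjb}, and we do not have a closed form for it. Sources with unequal weights or erasure probabilities, for which Theorem~\ref{thm:sched} does not apply, are left for future work.

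\appendix

Throughout, $K$ denotes a finite constant that may change from line to line.

\subsection{Proof of Theorem~\ref{thm:sched}}\label{app:sched}

We have $a_j(t)=\int_0^t\mathbb{I}\{\text{source $j$ has no success in }(s,t]\}\,ds$. Let $n_j$ be the number of increments of $C$ in $(s,t]$ that belong to source $j$. With feedback, the indicator equals $0^{n_j}=\beta^{n_j}$. Without feedback, $A$ and the seed determine all attempt times and sources, and the conditional mean of the indicator given them is $q^{n_j}=\beta^{n_j}$.

The map $n\mapsto\beta^n$ is convex on the nonnegative integers, and $\sum_jn_j=C(t)-C(s)$. So $\frac1M\sum_j\beta^{n_j}$ is smallest when the $n_j$ differ by at most one, and it then equals $f(C(t)-C(s))$. The cyclic scheduler has this balance on every interval.

Finally, the outcomes $\xi_i$ are indexed by attempt and not by source. The attempt times, as functions of $A$, the seed and $\{\xi_i\}$, therefore remain admissible when the sources are reassigned, and $C$ does not change.

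\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Step 1: The discounted problem.} For $\alpha\in(0,1]$ and a sequence $l=\{l_i\}$, let
\[
J(z;l)=\E\int_0^\infty e^{-\alpha t}\bar z(t)\,dt,
\]
with $\bar z(t)$ as in \eqref{eq:zbar}. Let $V(b,z)$ be the infimum of $J(z;l)$ over sequences feasible from $b$. It is finite and nonincreasing in $b$. Since $J$ is affine in $z$, the function $V$ is concave, nondecreasing and $(1/\alpha)$-Lipschitz in $z$ for the maximum norm $\|\cdot\|$. For $b\geq1$, the same infimum restricted to $l_1=0$ equals $\cT V(b,z)$.

Given its seed, a policy has a deterministic time $w\in[0,\infty]$ at which it first attempts if no energy has arrived by then. Conditioning on the first event gives the dynamic programming equation
\begin{align}\label{eq:dp}
V(b,z)=\inf_{w\in[0,\infty]}\left\{I_w+e^{-(1+\alpha)w}\,\cT V(b,z+w\one)\right\},
\end{align}
where
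\[
I_w\triangleq\int_0^we^{-(1+\alpha)u}\left[\bar z+u+V(b^+,z+u\one)\right]du
\]
and the last term in \eqref{eq:dp} is absent for $w=\infty$. Measurability causes no difficulty: by the Lipschitz bound, near-optimal continuations can be taken from a countable family.

Taking $w=0$ gives $V\leq\cT V$. Restricting to $w\geq t$ gives
\begin{align}\label{eq:wait}
V(b,z)\leq I_t+e^{-(1+\alpha)t}V(b,z+t\one).
\end{align}
Equality holds in \eqref{eq:wait} if $\cT V>V$ on the segment from $(b,z)$ to $(b,z+t\one)$. Indeed, for $w\leq t$, inequality \eqref{eq:wait} at time $w$ shows that the objective in \eqref{eq:dp} exceeds $V(b,z)$ by at least $e^{-(1+\alpha)w}(\cT V-V)(b,z+w\one)$. This is bounded away from zero on $[0,t]$, so such $w$ can be dropped from the infimum.

\emph{Step 2: The lattice argument.} Let $1\leq b\leq b'$ and $z\leq z'$. Let $l$ be feasible from $b$ with $l_1=0$, and let $l'$ be feasible from $b'$. Run both on the same $A$ and $\{\xi_i\}$, and put
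\[
\underline l_i=\min\{l_i,l_i'\},\qquad\overline l_i=\max\{l_i,l_i'\}.
\]
These are stopping times of the required filtrations, and $\underline l_1=0$.

We check \eqref{eq:feas}. If $\underline l_k=l_k$, then $A(\underline l_k)-A(\underline l_i)\geq A(l_k)-A(l_i)$. If $\overline l_i=l_i$, then $A(\overline l_k)-A(\overline l_i)\geq A(l_k)-A(l_i)$. The same holds with $l'$ in place of $l$, so both new sequences satisfy the second constraint. The first constraint holds for $\underline l$ with $b'$, and for $\overline l$ with $b$. Thus $\underline l$ is feasible from $b'$, and $\overline l$ is feasible from $b$.

The counter is a nondecreasing function of the number of attempts, and this function is the same for all four sequences. So if $C$ and $C'$ are the counters of $l$ and $l'$, then $\underline l$ has counter $C^\vee=\max\{C,C'\}$ and $\overline l$ has counter $C^\wedge=\min\{C,C'\}$. On any interval $(s,t]$, the increments of $C^\vee$ and $C^\wedge$ lie between those of $C$ and $C'$, and they have the same sum. Convexity of $f$ gives
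\[
f\big(C^\vee(t)-C^\vee(s)\big)+f\big(C^\wedge(t)-C^\wedge(s)\big)\leq f\big(C(t)-C(s)\big)+f\big(C'(t)-C'(s)\big).
\]
Since $f_j$ is nonincreasing and $z_j\leq z_j'$, we also have
\[
z_j'f_j(C^\vee(t))+z_jf_j(C^\wedge(t))\leq z_jf_j(C(t))+z_j'f_j(C'(t)).
\]
By \eqref{eq:zbar}, $J(z';\underline l)+J(z;\overline l)\leq J(z;l)+J(z';l')$. Taking infima over $l$ and $l'$ yields
\begin{align}\label{eq:mono}
(\cT V-V)(b',z')\leq(\cT V-V)(b,z).
\end{align}

\emph{Step 3: Bounds uniform in $\alpha$.} Let $h_\alpha=V-V(B,0)\geq0$. Attempting at every arrival, starting from $z=0$, keeps $\E[\bar z(t)]\leq\rho_g$, where $\rho_g$ is given by \eqref{eq:greedy}. Hence $\alpha V(B,0)\leq\rho_g$.

For a feasible $l$, let $\Sigma=\E\int_0^\infty e^{-\alpha t}f(C(t))\,dt$. For $t\geq1$, equation \eqref{eq:zbar} implies
\[
\bar z(t)\geq f(C(t))+\int_1^tf\big(C(t)-C(s)\big)\,ds.
\]
Conditionally on the history up to time $1$, the later attempts form a sequence feasible from $B$. Since $f\leq1$, it follows that
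\[
J(z;l)\geq\Sigma-1+e^{-\alpha}V(B,0)\geq\Sigma-1+V(B,0)-\rho_g.
\]
Also, $J(z';l)\leq J(z;l)+\|z'-z\|\Sigma$ for any $z'$. Choosing $l$ nearly optimal for $(b,z)$, we obtain
\begin{align}\label{eq:lip}
h_\alpha(b,z')\leq h_\alpha(b,z)+\|z'-z\|\big(h_\alpha(b,z)+1+\rho_g\big).
\end{align}
In particular, $h_\alpha(B,z)\leq(1+\rho_g)\|z\|$. For $b<B$, taking $w=\infty$ in \eqref{eq:dp} gives
\[
h_\alpha(b,z)\leq\int_0^\infty e^{-u}\left[\bar z+u+h_\alpha(b+1,z+u\one)\right]du.
\]
Downward induction on $b$ shows that $h_\alpha\leq K(1+\bar z)$, with $K$ independent of $\alpha$. By \eqref{eq:lip}, the functions $h_\alpha$ are uniformly Lipschitz on bounded sets.

\emph{Step 4: Vanishing discount.} By the Arzel\`a--Ascoli theorem, along some sequence $\alpha\downarrow0$ we have $\alpha V(B,0)\to\rho$ and $h_\alpha\to h$ locally uniformly. The limit has the regularity stated in (i), and $h\leq\cT h$. Inequality \eqref{eq:wait} becomes
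\[
h(b,z)\leq\int_0^te^{-u}\left[\bar z+u-\rho+h(b^+,z+u\one)\right]du+e^{-t}h(b,z+t\one).
\]
If $\cT h>h$ at $(b,z)$, then $\cT V>V$ on a fixed short segment for all small $\alpha$ in the sequence, so equality holds for small $t$. Differentiating at $t=0$ gives \eqref{eq:hjb}. The derivative exists because $h$ is concave and locally Lipschitz.

Inequality \eqref{eq:mono} also passes to the limit, so $\cS$ is monotone. Since $h$ is nondecreasing in $z$, we have $\cD h(B,z)\geq0$. Thus \eqref{eq:hjb} forces $(B,z)\in\cS$ when $\bar z>\rho$. This proves (i) and (ii).

\emph{Step 5: Verification.} Consider any policy started from $(0,0)$. Let $\zeta(t)$ be its state at time $t$, and let $\zeta_i$ be the state from which its $i$th attempt is made. Split the change in $h(\zeta(t))$ into drift, jumps at arrivals and jumps at attempts, and take expectations. For any constant $\rho$ and any $h$ with the regularity in (i), this gives
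\begin{align}\label{eq:dynkin}
\E\int_0^T(\bar z(t)-\rho)\,dt={}&h(0,0)-\E[h(\zeta(T))]\nonumber\\
&+\E\int_0^T(\cD h+\bar z-\rho)(\zeta(t))\,dt+\E\sum_{i:\,l_i\leq T}(\cT h-h)(\zeta_i).
\end{align}
Here we used that $A(t)-t$ is a martingale and that $\xi_i$ is independent of $(l_i,\zeta_i)$. All terms are integrable, because $\|z(t)\|\leq T$ on $[0,T]$ and there are at most $A(T)$ attempts.

The process $\bar z$ starts at $0$, rises at unit rate and jumps only downward. Therefore $\bar z(T)^2\leq2\int_0^T\bar z(t)\,dt$, and
\begin{align}\label{eq:bdry}
0\leq\E[h(\zeta(T))]\leq K\Big(1+\Big(\E\int_0^T\bar z(t)\,dt\Big)^{1/2}\Big).
\end{align}
Now let \eqref{eq:hjb} hold. The last two terms of \eqref{eq:dynkin} are then nonnegative, and \eqref{eq:bdry} gives $\liminf_T\frac1T\E\int_0^T\bar z(t)\,dt\geq\rho$. For the policy in (iii) both terms vanish, so $\E\int_0^T\bar z(t)\,dt\leq\rho T+h(0,0)$. Together with Theorem~\ref{thm:sched}, this proves (iii). Only (i) was used in this step.

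\subsection{Proof of Theorem~\ref{thm:single}}\label{app:single}

By Theorem~\ref{thm:main}, some finite threshold $\theta\geq0$ is optimal. It remains to evaluate each threshold and minimize.

Let $W_i$ be the value of $z$ just before attempt $i$, with $W_0=0$. Then
\[
W_i=\max\{\theta,\,qW_{i-1}+\tau_i\}.
\]
The $i$th interval has length $W_i-qW_{i-1}$, and the area under $z$ on it is $\frac12(W_i^2-q^2W_{i-1}^2)$.

Let $Z=\sum_{k\geq0}q^k\tau_{k+1}$, a variable familiar from additive-increase multiplicative-decrease processes \cite{grz}. Denote its tail by $\bar F$ and its density by $\psi$. Since $Z$ has the law of $qZ+\tau$ with an independent $\tau\sim\exp(1)$,
\begin{align}\label{eq:psi}
\psi(x)=\E\left[e^{-(x-qZ)};\,qZ\leq x\right]=\bar F(x)-\bar F(x/q).
\end{align}
This is positive for $x>0$.

We claim that the law of $\max\{\theta,Z\}$ given $Z>q\theta$ is stationary for $\{W_i\}$. Before normalization, this law has density $\psi$ on $(\theta,\infty)$ and an atom at $\theta$ of mass $\bar F(q\theta)-\bar F(\theta)=\psi(q\theta)$. Its image under $w\mapsto qw+\tau$ has no mass below $q\theta$. At $x>q\theta$, the image has density
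\[
\E\left[e^{-(x-qZ)};\,\theta<Z\leq x/q\right]+\psi(q\theta)e^{-(x-q\theta)}=\psi(x),
\]
by \eqref{eq:psi}. Taking the maximum with $\theta$ restores the original law, which proves the claim.

The recursion contracts differences by the factor $q$, so this is the only stationary law. For $\theta>0$ the chain regenerates at the atom $\theta$. By the renewal-reward theorem, the average AoI is
\[
\frac{(1-q^2)\,\E[W^2]}{2(1-q)\,\E[W]}=\frac{1+q}2\cdot\frac{m_2(\theta)}{m_1(\theta)},
\]
where $W$ has the stationary law and
\[
m_1(\theta)=\theta\bar F(q\theta)+\int_\theta^\infty\bar F(x)\,dx,\qquad m_2(\theta)=\theta^2\bar F(q\theta)+2\int_\theta^\infty x\bar F(x)\,dx.
\]
At $\theta=0$ the formula gives $1/p$, in agreement with \eqref{eq:greedy}.

The tail of $\sum_{k=0}^nq^k\tau_{k+1}$ is $\sum_{k=0}^ne^{-xq^{-k}}\prod_{j\neq k}(1-q^{j-k})^{-1}$, where $0\leq j\leq n$. Letting $n\to\infty$ and using dominated convergence,
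\[
\bar F(x)=\frac{\sum_{k\geq0}d_ke^{-xq^{-k}}}{\prod_{i\geq1}(1-q^i)}.
\]
Termwise integration now shows that $m_2/m_1=R$.

By \eqref{eq:psi}, $m_1'=\psi(q\theta)(1-q\theta)$ and $m_2'=\psi(q\theta)\,\theta(2-q\theta)$. Hence, for $\theta>0$, the derivative $R'$ has the sign of
\[
\theta(2-q\theta)-(1-q\theta)R=\theta+(q\theta-1)(R-\theta).
\]
Since $R\geq\theta$, this is positive for $\theta\geq1/q$. On $(0,1/q)$, $R'$ has the sign of $\chi-R$, where $\chi(\theta)=\theta+\theta/(1-q\theta)$ is the right side of \eqref{eq:theta}. The difference $\chi-R$ is negative at $0$ and tends to $+\infty$ at $1/q$. At each of its zeros $R'=0$, so its derivative there is $\chi'>0$. It therefore has exactly one zero $\theta^*$, and $\theta^*$ minimizes $R$.

\subsection{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

Let $r_j=j/\eta+M\beta/(1-\beta)$, and define
\[
h_0(b,z)=\frac1M\sum_{j=1}^M(r_j-b)z_j,\qquad b\in\{0,1\}.
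\]
In both settings $\frac1M\sum_jr_j=\rho_g$. Moreover,
\[
\eta r_{j-1}+(1-\eta)r_j=r_j-1\quad(j\geq2),\qquad\eta\beta r_M+(1-\eta)r_1=r_1-1.
\]
Thus $\cT h_0(1,z)=h_0(1,z)$ and $\cD h_0+\bar z-\rho_g=b(\bar z-1)$. By \eqref{eq:dynkin} and \eqref{eq:bdry}, every cyclic policy with finite average AoI satisfies
\begin{align}\label{eq:diff}
\E\int_0^T\bar z(t)\,dt=\rho_gT+\E\int_0^T(\bar z(t)-1)\,\mathbb{I}\{\text{battery full at }t\}\,dt+o(T).
\end{align}

\emph{Lower bound in (i).} Apply \eqref{eq:diff} to the optimal policy. We have $f(k)\geq1-k/M$, and each attempt increments $C$ at most once. So when the battery fills before attempt $i\geq M$, equation \eqref{eq:zbar} gives
\[
\bar z\geq Z_i\triangleq\sum_{k=0}^{M-1}\Big(1-\frac kM\Big)\tau_{i-k}.
\]
The wait that follows contributes at least $-\frac12([1-Z_i]^+)^2$ to the last integral in \eqref{eq:diff}. Every wait, including those with $i<M$, contributes at least $-\frac12$.

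Only indices with $\tau_1+\dots+\tau_i\leq T$ contribute. For any $\epsilon>0$, the expected number of such indices above $(1+\epsilon)T$ is $o(T)$. Bounding the exponential densities by $1$ and rescaling the variables, we conclude that
\[
\rho_g-\rho^\omega_{q,M,1}\leq\tfrac12\E\big[([1-Z_M]^+)^2\big]\leq\frac{M^M}{M!}\int_0^1\frac{(1-u)^2}2\,\frac{u^{M-1}}{(M-1)!}\,du=\frac{M^M}{M!\,(M+2)!}.
\]

\emph{Upper bound in (i).} Let $c_i$ be the value of the counter after attempt $i$, with $c_0=0$. For $\epsilon\geq0$, define
\[
Z_i^\epsilon=\sum_{k=1}^if(c_{i-1}-c_{k-1})(\tau_k+\epsilon).
\]
The sensor knows $Z_i^\epsilon$ once its battery fills before attempt $i$. Consider the policy that then waits $\epsilon$ if $Z_i^\epsilon\leq\frac12$, and otherwise attempts at once. During each wait $\bar z\leq Z_i^\epsilon\leq\frac12$, so each wait contributes at most $-\epsilon/2$ to \eqref{eq:diff}.

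Reversing the order of the i.i.d.\ variables shows that $Z_i^\epsilon$ has the law of a partial sum of
\[
Z^\epsilon=\sum_{m\geq0}f(c_m)(\tau_{m+1}+\epsilon),
\]
a series with finite mean $(1+\epsilon)\rho_g$. Given $\{c_m\}$, the variable $Z^0$ is a convergent sum of independent nonnegative terms, each of which can be arbitrarily small. Hence $\Prb(Z^0<\frac12)>0$, and so $\Prb(Z^\epsilon\leq\frac12)>0$ for some $\epsilon>0$.

For this $\epsilon$, each attempt is preceded by a wait with probability bounded away from zero. Since $x_i\leq\tau_i+\epsilon$, the average AoI is finite and attempts occur at a positive rate. By \eqref{eq:diff}, the average AoI is below $\rho_g$.

\emph{Part (ii).} The case $\gamma=0$ follows from (i). Let $\gamma>0$, and let $(\rho,h)$ be as in Theorem~\ref{thm:main}. The hypothesis says exactly that $f(1)>0$.

Suppose that attempt $i-1$ increments $C$, that $\tau_{i-1}\geq(\rho+1)/f(1)$, and that $\tau_i\leq\gamma/2$. Then the $\gamma$-policy waits with a full battery for at least $\gamma/2$ time units. During that wait $\bar z\geq f(1)x_{i-1}\geq\rho+1$ and $\cD h\geq0$, so $\cD h+\bar z-\rho\geq1$.

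These events have a fixed positive probability, and attempts occur at a positive rate. The integral on the right of \eqref{eq:dynkin} thus grows linearly in $T$. By \eqref{eq:bdry}, the average AoI exceeds $\rho$.

\subsection{Proof of Lemma~\ref{lem:comp}}\label{app:comp}

Fix a policy and a horizon $T$. For $i\geq1$, let $t_i$ be the time of the $i$th increment of $C$, truncated at $T$. For $i\leq0$, let $t_i=0$. If $n$ sources were updated cyclically and without erasures at the increments of $C$, their mean area under the age curve would be
\[
Q_n\triangleq\int_0^T\!\!\int_0^t\left[1-\frac{C(t)-C(s)}n\right]^+ds\,dt=\frac1{2n}\sum_{i\in\mathbb{Z}}(t_{i+n}-t_i)^2.
\]
By the Cauchy--Schwarz inequality, $(t_{i+n}-t_i)^2\leq n\sum_{m=0}^{n-1}(t_{i+m+1}-t_{i+m})^2$. Summing over $i$ gives $Q_n\leq nQ_1$.

With feedback, $\int_0^T\bar z(t)\,dt=Q_M\leq MQ_1$. Using the optimal single-source attempt times proves the first inequality.

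Without feedback, $f(n)=\sum_kw_k[1-n/(kM)]^+$. Indeed, both sides equal $q^m$ at $n=mM$ and are linear in between. Hence
\[
\int_0^T\bar z(t)\,dt=\sum_kw_kQ_{kM}\leq\frac{M(1+q)}p\,Q_1.
\]
Using the optimal attempt times for one source and no erasures proves the last inequality.

For the remaining inequality, note that the attempt times of any policy without feedback are also admissible when $q=0$. Theorem~\ref{thm:main}(iii) therefore gives $\liminf_T\E[Q_{kM}]/T\geq\rho_{0,kM,B}$ for every $k$. Fatou's lemma completes the proof.

\subsection{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

Fix a cyclic policy, a source $j$ and a horizon $T$. After time $T$, replace the policy by one that attempts at every energy arrival. This does not affect $[0,T]$, and it makes all the moments below finite. Let $T_1\leq T_2\leq\cdots$ be the times of the successful updates of source $j$. Put $\mu=M/p$ and $v=M/p^2$.

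\emph{Step 1: One epoch.} In this step, expectations are conditional on the history through the $k$th success of source $j$. Let $X=T_{k+1}-T_k$. Let $Y$ and $Y'$ be the battery levels just after the two successes. Let $\Delta A$, $G$ and $L$ be the numbers of arrivals, attempts and lost energy units in the epoch.

Under cyclic scheduling, $G$ is the number of trials needed for $M$ successes. It is a function of $\{\xi_i\}$, with mean $\mu$ and variance $Mq/p^2$. Define
\[
D=X-\mu,\qquad W=(\Delta A-X)-(G-\mu),\qquad\delta^2=\E[D^2],
\]
so that $Y'=Y+W+D-L$.

Given the seed and the entire sequence $\{\xi_i\}$, the times $T_k$ and $T_{k+1}$ are stopping times for $A$. By optional stopping, $\Delta A-X$ has mean zero and second moment $\E[X]$, and it is uncorrelated with $G$. By the Burkholder--Davis--Gundy inequality, its fourth moment is at most $K\E[(\Delta A)^2]\leq K\E[X+X^2]$. Consequently,
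\begin{align}\label{eq:mom}
\E[W]=0,\qquad\E[W^2]=v+\E[D],\qquad\E|W|^3\leq K(1+\delta^2),\qquad\E|WD|\leq K(\delta+\delta^2).
\end{align}

For a function $H$ and a constant $\kappa$, put $\Psi(y)=H(y)-\mu y/2$ and $\lambda=\mu/2+\kappa$. Since $\E[Y'-Y]=\E[D-L]$,
\begin{align}\label{eq:step}
\Gamma&\triangleq\E\left[\tfrac12X^2-\lambda X+\Psi(Y')-\Psi(Y)\right]\nonumber\\
&=\tfrac12\delta^2+\tfrac\mu2\E[L]-\kappa\mu-\kappa\E[D]+\E[H(Y')-H(Y)].
\end{align}
With $H=0$ and $\kappa=0$, we get $\Gamma\geq0$ for every $B$.

Next, let $\phi(x)=-\log\cos(\nu(x-\frac12))$ on $[0,1]$, so that $\phi''-(\phi')^2=\nu^2$ there. Extend $\phi$ to a convex $C^3$ function on $\mathbb{R}$ whose first three derivatives are bounded. Take $H(y)=v\phi(y/B)$ and $0\leq\kappa\leq v^2\pi^2/(2\mu B^2)$. In the rest of this step, $K$ depends only on $q$, $M$ and $\nu$.

Handle $L$ by the bound on $H'$, then $D$ by convexity, and then $W$ by Taylor's theorem. This gives
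\[
H(Y')-H(Y)\geq H'(Y)(W+D)+\tfrac12H''(Y)W^2-K\left(\frac LB+\frac{|WD|}{B^2}+\frac{|W|^3}{B^3}\right).
\]
Substitute this and \eqref{eq:mom} into \eqref{eq:step}, and use $B^{-2}\delta\leq B^{-1}\delta^2+B^{-3}$. For large $B$ the coefficient of $\E[L]$ is positive, and therefore
\begin{align*}
\Gamma&\geq\tfrac12(1-K/B)\delta^2-|H'(Y)|\delta+\tfrac v2H''(Y)-\kappa\mu-KB^{-3}\\
&\geq\tfrac12\left(vH''(Y)-H'(Y)^2\right)-\kappa\mu-KB^{-3}\\
&=\frac{v^2\nu^2}{2B^2}-\kappa\mu-KB^{-3}.
\end{align*}
The second line comes from minimizing over $\delta$ and using $H'=O(1/B)$. Since $v^2/(2\mu)=M/(2p^3)$, we have $\Gamma\geq0$ with $\kappa=M\nu^2/(2p^3B^2)-O(B^{-3})$.

\emph{Step 2: Summing over epochs.} Take either choice of $(H,\kappa)$ for which $\Gamma\geq0$. Constants may now depend on $B$, but not on $T$. Let $n$ be the first index with $T_n>T$, so that $n\leq A(T)+1$. Let $T_0=0$ and $X_k=T_{k+1}-T_k$.

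The event $\{k<n\}=\{T_k\leq T\}$ is known at the start of epoch $k$. We may therefore sum the inequalities $\Gamma\geq0$ over $1\leq k<n$. The terms in $\Psi$ telescope, $\Psi$ is bounded on $[0,B]$, and $\frac12X_0^2-\lambda X_0\geq-\lambda^2/2$. Hence
\[
\E\sum_{k=0}^{n-1}\tfrac12X_k^2\geq\lambda\E[T_n]-K\geq\lambda T-K.
\]
If the last interval is shortened by $T_n-T$, the sum on the left becomes $\int_0^Ta_j(t)\,dt$. The overshoot $T_n-T$ is at most the time that the modified policy needs for $M$ successes, so its second moment is bounded. For large $T$, Minkowski's inequality gives
\[
\Big(\E\int_0^Ta_j(t)\,dt\Big)^{1/2}\geq(\lambda T-K)^{1/2}-K.
\]
Thus every source has average AoI at least $\lambda$, which proves both claims.

\subsection{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

Put $\mu=1/p$ and $v=1/p^2$. For $y\in[0,B]$, let
\[
u(y)=\nu\tan(\nu(y-B/2)),\qquad s(y)=\nu\sec(\nu(y-B/2)),\qquad d(y)=\min\{y,B-y\}.
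\]
Then $x(y)=\mu-vu(y)$, and
\begin{align}\label{eq:us}
u'=s^2=u^2+\nu^2,\qquad s'=su,\qquad\frac1{c+d}\leq s\leq\frac\pi{2(c+d)}.
\end{align}
Take $c$ large enough that $s\leq1$ and $vs\leq\mu/2$. Then $x(y)\in[\mu/2,3\mu/2]$. Since $1/s$ is $1$-Lipschitz and $s\leq1$,
\begin{align}\label{eq:slow}
s(y+t)\leq(1+|t|)\,s(y)\qquad\text{whenever }y,\ y+t\in[0,B].
\end{align}

\emph{Step 1: The battery chain.} Given the level $Y=y$ after a success, let $P$ be the number of arrivals during the idle time. It is Poisson with mean $x(y)$. Let $G$ be the number of attempts until the next success. It is geometric and independent of $P$. The overflow, the shortage and the next level are
\[
L=[y+P-B]^+,\qquad U=[G-\min\{B,y+P\}]^+,\qquad Y'=[\min\{B,y+P\}-G]^+.
\]
The epoch has length $X=x(y)+O$, where $O$ is a sum of $U$ independent $\exp(1)$ variables.

The finite chain $Y$ reaches $0$ from every state, so it has a unique stationary law. Unconditional expectations below refer to this law. Since $Y'=Y+P-L-G+U$, stationarity gives $\E[X]=\mu+\E[L]$. By the renewal-reward theorem, the average AoI is
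\begin{align}\label{eq:cost}
\frac{\E[X^2]}{2\E[X]}=\frac\mu2+\frac{\E[(X-\mu)^2]+\mu\E[L]}{2\E[X]}\leq\frac\mu2+\frac{v^2}{2\mu}\E[u(Y)^2]+K\E[L+U^2].
\end{align}
Here we used $(X-\mu)^2\leq v^2u^2+\mu O+O^2$ and $\E[X]\geq\mu$.

\emph{Step 2: Drift estimates.} Let $F_0=\log(s/\nu)$ and $F_1=\sqrt s$ on $[0,B]$. Extend each to $\mathbb{R}$ by its second-order Taylor polynomials at the two endpoints. The extensions are nonnegative, symmetric about $B/2$, and increasing in $|y-B/2|$.

Let $\Delta=P-G$. If $G\leq B/2$, then $Y'$ lies between $B/2$ and $y+\Delta$. Hence, for $m\in\{0,1\}$,
\[
\E[F_m(Y')\mid Y=y]\leq\E[F_m(y+\Delta)\mid Y=y]+\varepsilon_B,\qquad\varepsilon_B\triangleq q^{\lfloor B/2\rfloor}\big(1+\log(1/\nu)\big).
\]
Given $Y=y$, the variable $\Delta$ has mean $-vu$ and second moment $v-vu+v^2u^2$. Each of its moments is bounded in terms of $q$ alone. By \eqref{eq:us}, $|F_m''|\leq Ks^{2+m/2}$ and $|F_m'''|\leq Ks^{3+m/2}$ on $[0,B]$, while $F_m'''=0$ outside. Taylor's theorem and \eqref{eq:slow} now give
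\begin{align}\label{eq:drift}
\E[F_m(Y')\mid Y=y]-F_m(y)\leq-vuF_m'+\tfrac v2F_m''+K_0s^{3+m/2}+\varepsilon_B,
\end{align}
where $K_0$ depends only on $q$. Using \eqref{eq:us} again,
\[
-vuF_0'+\tfrac v2F_0''=\tfrac v2(\nu^2-u^2),\qquad-vuF_1'+\tfrac v2F_1''=\tfrac v8\sqrt s\,(3\nu^2-s^2).
\]

\emph{Step 3: Stationary estimates.} Fix $c$ so large that also $K_0s\leq v/16$. The left side of \eqref{eq:drift} has stationary mean zero. For $m=1$ this gives
\[
\E[s^{5/2}]\leq6\nu^2\E[s^{1/2}]+16\varepsilon_B/v.
\]
Since $6\nu^2s^{1/2}\leq\frac12s^{5/2}+K\nu^{5/2}$, we obtain $\E[s^{5/2}]=O(B^{-5/2})$. For $m=0$, using $s^3\leq s^{5/2}$, we then obtain
\[
\E[u^2]\leq\nu^2+O(B^{-5/2}).
\]
Finally, $L\leq[P-d(y)]^+$ and $U\leq[G-d(y)]^+$. Both $P$ and $G$ have exponential tails, uniformly in $y$ and $B$. By \eqref{eq:us},
\[
\E[L+U^2\mid Y=y]\leq K(c+d(y))^{-5/2}\leq Ks(y)^{5/2},
\]
so $\E[L+U^2]=O(B^{-5/2})$. Substituting these estimates into \eqref{eq:cost}, with $\nu\leq\pi/B$ and $v^2/(2\mu)=1/(2p^3)$, proves the lemma.

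\end{document}
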